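\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uniform right tail estimates for the partition function in a log-gamma potential with arbitrary parameters}
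\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the right tail probability of the log-gamma polymer partition function up to an exponentially small relative error. The estimate is nonasymptotic and its constants are absolute. It holds for every rectangle, for arbitrary row and column parameters, and on all scales from moderate deviations to the extreme tail. It yields an explicit formula for the tail, prefactor included, and the range in which we prove this formula is optimal up to a constant. For i.i.d.\ weights the formula sharpens the large deviation theorem of Georgiou and Sepp\"al\"ainen.
\end{abstract}

\noindent\textit{MSC.} Primary 60K37; secondary 60K35, 60F10.

\noindent\textit{Keywords.} Directed polymer, log-gamma weights, large deviations, moderate deviations, Fredholm determinant.

\section{Introduction}

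This paper concerns the log-gamma directed polymer of \cite{Sep}, in the version with row and column parameters from \cite{COSZ}. Fix integers $m,n\ge1$ and real numbers $a_1,\dots,a_m$, $b_1,\dots,b_n$ such that all $a_i+b_j>0$. The \emph{weights} $Y_{i,j}$ are independent, with $Y_{i,j}^{-1}\sim\operatorname{Gamma}(a_i+b_j)$. Let $\Pi_{m,n}$ be the set of up-right lattice paths from $(1,1)$ to $(m,n)$. The \emph{partition function} is
\begin{equation}\label{Z}
Z=\sum_{\pi\in\Pi_{m,n}}\ \prod_{(i,j)\in\pi}Y_{i,j}.
\end{equation}
Our subject is the probability $\bP\{\log Z\ge x\}$.

Suppose that all $a_i+b_j$ equal a fixed $\mu$ and that $N^{-1}(m,n,x)\to(s,t,r)$. Georgiou and Sepp\"al\"ainen \cite[Theorem 2.2]{GS} proved a large deviation principle with an explicit rate function. To the right of the limiting free energy it says that
\begin{equation}\label{GS}
\bP\{\log Z\ge x\}=\exp\{-NI_{s,t}(r)+o(N)\}.
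\end{equation}
We replace \eqref{GS} by an estimate for the probability itself, in which nothing is sent to infinity and the parameters are arbitrary. Theorem \ref{main1} expresses the tail as an explicit integral, with exponentially small relative error. Theorem \ref{main2} evaluates the integral. One consequence is that, whenever $\min(a_i+b_j)$ is bounded,
\begin{equation}\label{intro2}
\bP\{\log Z\ge x\}\asymp\frac{e^{-I(x)}}{1+\xi^2\sigma_1\sigma_2}\qquad\text{for all $m,n\ge 1$ and all $x\ge p$.}
\end{equation}
The quantities $p,I,\xi,\sigma_1,\sigma_2$ are read off from a single convex function in Section \ref{sec:res}. The one estimate \eqref{intro2} covers the Tracy--Widom tail, large deviations, the power tail of $Z$, thin rectangles and spiked models.

We add three comments on method and scope.

The proof of \eqref{GS} uses the stationary polymer. Ours starts from the Fredholm determinant formula for the Laplace transform of $Z$ in \cite{BCD}. This transform describes $\log Z$ plus an independent Gumbel variable, whose tail hides that of $\log Z$ as soon as the slope of the rate function exceeds $1$. We therefore continue the transform to the negative axis and compute its jump there. A Post--Widder inversion of exponentially large order then recovers the tail.

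Absolute constants are possible because we do not expand around any limit. All estimates are made term by term in the partial fraction expansion of the digamma function.

The main theorems have one hypothesis, \eqref{adm}. For bounded $\min(a_i+b_j)$ it only asks that $I(x)$ exceed a constant. At high temperature it excludes a further window of deviations. Proposition \ref{opt} shows that the explicit formula can be false in that window, and we do not determine the tail there. We also do not treat the left tail, for which see \cite{CM}.

\medskip
\emph{Earlier literature.} For the i.i.d.\ log-gamma polymer, moderate deviation upper bounds of the right order in the exponent appear in \cite{BCD}. Two-sided bounds of this kind for stationary polymers are in \cite{LS}, which also describes work of Emrah, Janjigian and Xie that identifies the leading constant in the exponent. The analogue of \eqref{GS} for the O'Connell--Yor polymer is in \cite{Jan}. At zero temperature, \cite{EJ} gives rate functions for inhomogeneous exponential last passage percolation, \cite{EJS} treats moderate deviations, and \cite{BCMS} gives precise expansions for i.i.d.\ geometric weights. For the KPZ equation, the right tail rate function was obtained in \cite{DT} and sharp exponents in \cite{GH}. A prefactor containing a gamma function, like ours, was predicted for that equation in \cite{LMS}. We have not found in the literature an estimate that determines the right tail of the log-gamma polymer up to a bounded factor.

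Several ideas are borrowed. The determinant formula of \cite{BCD} builds on \cite{COSZ,BCR,BCFV,KQ}, and the use of contours of slope $\pm1$ also comes from \cite{BCD}. Das and Tsai \cite{DT} showed for the KPZ equation that the trace governs the right tail, and they used derivatives of the Laplace transform to reach large exponents. A kernel on $L^2(\bR_+)$ related to the one in Section \ref{sec:laplace} was conjectured in \cite{TL}.

\medskip
\emph{Notation.} The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, are absolute unless a subscript shows a dependence. The digamma and trigamma functions are $\Psi_0$ and $\Psi_1$. We write $G_\nu$ for a $\operatorname{Gamma}(\nu)$ variable independent of everything else. For real $\theta$, the wedges
\[
W_\pm(\theta)=\{\theta\pm|t|+\ii t:t\in\bR\}
\]
are oriented upward.

\section{Right tail estimates for the log-gamma model}\label{sec:res}

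\subsection{The model with arbitrary parameters}

Let $a_*=\min a_i$, $b_*=\min b_j$, $\mu_*=a_*+b_*$ and $D=(-b_*,a_*)$. Define
\begin{equation}\label{h}
h(z)=\sum_{i=1}^m\log\Gamma(a_i-z)-\sum_{j=1}^n\log\Gamma(b_j+z),\qquad z\in D\cup(\bC\setminus\bR).
\end{equation}
On $D$ the derivative $h'$ is strictly convex and tends to $+\infty$ at both ends. Let $p=h'(\theta_0)$ be its minimum. For $x>p$ the equation $h'(\theta)=x$ has two solutions $\theta_1<\theta_2$ in $D$. The following are functions of $x$:
\begin{equation}\label{I}
I=\int_{\theta_1}^{\theta_2}(x-h'(\theta))\,d\theta,\qquad \xi=\theta_2-\theta_1,\qquad \sigma_k=|h''(\theta_k)|^{1/2},\qquad R=\frac{I}{1+\xi}.
\end{equation}
For $x\le p$ we set them equal to $0$. Note that $\xi<\mu_*$. Call $x>p$ \emph{$A$-admissible} if
\begin{equation}\label{adm}
I\ge A\,(1+\xi)\log(2+\xi).
\end{equation}
By Lemma \ref{vary}, the $A$-admissible points form a half-line.

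For $c_1<c_2$ in $D$, put
\begin{equation}\label{rho}
\rho(y)=\int_{W_-(c_1)}\int_{W_+(c_2)}\frac{e^{h(z)-h(v)-y(z-v)}}{z-v}\,\frac{dz\,dv}{(2\pi\ii)^2}.
\end{equation}
By Stirling's formula the integrand decays superexponentially. The integral is real and does not depend on $c_1,c_2$. Finally let
\begin{equation}\label{T}
T(x)=\int_{(p+x)/2}^\infty\rho(y)\exp(-e^{x-y})\,dy.
\end{equation}

\begin{theorem}\label{main1}
There are absolute constants $A_0$ and $C$ with the following property. For all $m,n\ge1$, all parameters with $\mu_*>0$, and every $A_0$-admissible $x$, we have $T(x)>0$ and
\begin{equation}\label{eq:main1}
\left|\frac{\bP\{\log Z\ge x\}}{T(x)}-1\right|\le Ce^{-R(x)/32}.
\end{equation}
\end{theorem}

The error in the explicit formula depends on how close the saddle points $\theta_k$ are to each other and to the ends of $D$. Put
\begin{equation}\label{delta}
\Delta_1=\min(\xi,\theta_1+b_*),\qquad\Delta_2=\min(\xi,a_*-\theta_2),\qquad\delta=\max_{k=1,2}\frac1{\sigma_k\Delta_k}.
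\end{equation}
Let $k_*\ge1$ be the smaller of the multiplicities of $a_*$ among the $a_i$ and of $b_*$ among the $b_j$. We will see that always
\begin{equation}\label{deltabd}
\delta^2\le\max\{2/k_*,\,1/(2I)\}.
\end{equation}

\begin{theorem}\label{main2}
Let $y$ be $A_0$-admissible, and evaluate the quantities in \eqref{I} and \eqref{delta} at $y$. Then
\begin{equation}\label{eq:main2}
\bP\{\log Z\ge y+\log(1+\xi)\}=\frac{\Gamma(\xi)}{(1+\xi)^{\xi}}\cdot\frac{e^{-I}}{2\pi\xi\sigma_1\sigma_2}\cdot e^{O(\delta^2+1/R)}.
\end{equation}
If $\xi\le M$, then also
\begin{equation}\label{eq:main3}
\bP\{\log Z\ge y\}=\frac{\Gamma(\xi)\,e^{-I}}{2\pi\xi\sigma_1\sigma_2}\cdot e^{O_M(\delta^2+1/R)}.
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{deltabd}, the last factor in \eqref{eq:main2} always lies between two positive absolute constants. It tends to $1$ whenever $\delta\to0$ and $R\to\infty$. The shift in \eqref{eq:main2} loses no range: by Lemma \ref{vary}(b), every $4A_0$-admissible $x$ equals $y+\log(1+\xi(y))$ for an $A_0$-admissible $y\ge(p+x)/2$. The parameters may depend on $m$ and $n$ in any way, so low temperature and intermediate disorder scalings are included.
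\end{remark}

If $\mu_*$ is bounded, no hypothesis on $x$ is needed.

\begin{corollary}\label{twosided}
If $\mu_*\le M$, then for all $m,n\ge1$ and $x\ge p$,
\[
\bP\{\log Z\ge x\}\asymp_M\frac{e^{-I}}{1+\xi^2\sigma_1\sigma_2}.
\]
In particular, $\log\bP\{\log Z\ge x\}=-I+O_M(\log(2+I))$.
\end{corollary}

\begin{remark}
Take any sequence of parameter arrays, deterministic or a realization of random ones, with $\mu_*$ bounded. If $N^{-1}I(Nr)$ has a finite limit, then Corollary \ref{twosided} shows that this limit is the right tail rate at $r$.
\end{remark}

One might hope that \eqref{eq:main2} holds as soon as $I$, or at least $R$, is large. This is false. Condition \eqref{adm} has the correct form.

\begin{proposition}\label{opt}
Formula \eqref{eq:main2} fails if $A_0$ is replaced by any constant smaller than $1/2$.
\end{proposition}

\subsection{The model with i.i.d.\ weights}

Now fix $\mu>0$ and take $a_i=\mu$, $b_j=0$. Then $h(\theta)=m\log\Gamma(\mu-\theta)-n\log\Gamma(\theta)$. The number $p$ is the free energy of \cite[Theorem 2.1]{GS} at $(m,n)$, and $I$ is the rate function $I_{m,n}$ in the form given in \cite[Remark 2.3]{GS}. The partition function in that paper omits the first weight, so we also consider $Z^\circ=Z/Y_{1,1}$. The hypothesis in the next result ensures admissibility because $\xi<\mu$.

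\begin{corollary}\label{iid}
For all $m,n\ge1$ and all $x$ with $I(x)\ge A_0(1+\mu)\log(2+\mu)$,
\begin{equation}\label{eq:iid}
\bP\{\log Z\ge x\}=\frac{\Gamma(\xi)\,e^{-I}}{2\pi\xi\sigma_1\sigma_2}\exp\Big\{O_\mu\Big(\frac1I+\frac1m+\frac1n\Big)\Big\},
\end{equation}
where $\sigma_k^2=|m\Psi_1(\mu-\theta_k)-n\Psi_1(\theta_k)|$.
\end{corollary}

\begin{corollary}\label{regimes}
Let $N\to\infty$ with $m/N\to s>0$ and $n/N\to t>0$.
\begin{enumerate}
\item[\rm(a)] If $x/N\to r>\lim p/N$, then $I/N\to I_{s,t}(r)$, the prefactor in \eqref{eq:iid} is of order $1/N$, and the relative error is $O_{\mu,s,t,r}(1/N)$. Moreover,
\[
\bP\{\log Z^\circ\ge x\}\sim\frac{\Gamma(\mu)}{\Gamma(\mu-\xi)}\cdot\frac{\Gamma(\xi)\,e^{-I}}{2\pi\xi\sigma_1\sigma_2}.
\]
\item[\rm(b)] Let $x=p+u\,(h'''(\theta_0)/2)^{1/3}$, where $u\to\infty$ and $u=o(N^{2/3})$. Then
\[
\bP\{\log Z\ge x\}\sim\frac{e^{-I}}{16\pi u^{3/2}},\qquad I=\tfrac43u^{3/2}+O_{\mu,s,t}(u^{5/2}N^{-2/3}).
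\]
\item[\rm(c)] Fix $\xi\in(0,\mu)$ and choose $x$ so that $\theta_2-\theta_1=\xi$. Then
\[
\bE Z^\xi\sim\frac{\Gamma(\xi)}{\sqrt{2\pi(\sigma_1^2+\sigma_2^2)}}\,e^{h(\theta_2)-h(\theta_1)}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
Part (a) sharpens \eqref{GS}, and part (c) sharpens the case $0<\xi<\mu$ of \cite[Corollary 2.5]{GS}. By part (b), for $u=o(N^{4/15})$ the tail is asymptotically equal to the GUE Tracy--Widom tail $(16\pi u^{3/2})^{-1}e^{-4u^{3/2}/3}$.
\end{remark}

\section{The rate function and the saddle point integral}\label{sec:rate}

In this section $y>p$, all quantities are evaluated at $y$, and $H(z)=h(z)-yz$. Thus $I=H(\theta_1)-H(\theta_2)$. Exchanging the $a$'s with the $b$'s turns $h(z)$ into $-h(-z)$ and exchanges the roles of $\theta_1$ and $\theta_2$. It therefore suffices to prove statements about $\theta_k$ for $k=2$.

Consider the multisets $\cA=\{a_i+l:i\le m,\ l\ge0\}$ and $\cB=\{-b_j-l:j\le n,\ l\ge0\}$, with $l$ an integer. Their elements are called \emph{poles}. The letters $\alpha$, $\beta$, $\gamma$ range over $\cA$, $\cB$ and their union, respectively. The series for $\Psi_1$ gives, on $D$,
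\[
h''(z)=\sum_\alpha\frac1{(\alpha-z)^2}-\sum_\beta\frac1{(z-\beta)^2},\qquad h'''(z)=\sum_\gamma\frac2{|\gamma-z|^3}.
\]
We use two consequences. First, let $g_\pm(s)=\int_0^su^2(1\pm u)^{-1}du$, integrated along a segment. For $\theta\in D$,
\begin{equation}\label{taylor}
h(\theta+\zeta)=h(\theta)+h'(\theta)\zeta+\tfrac12h''(\theta)\zeta^2+\sum_\alpha g_-\Big(\frac\zeta{\alpha-\theta}\Big)+\sum_\beta g_+\Big(\frac\zeta{\theta-\beta}\Big).
\end{equation}
Second, the divided difference of $h'$ at $\theta_1,\theta_2,z$ gives
\begin{equation}\label{factor}
H'(z)=(z-\theta_1)(z-\theta_2)\sum_\gamma\frac{q_\gamma}{|\gamma-z|}\quad(z\in D),\qquad q_\gamma=\frac1{|\gamma-\theta_1||\gamma-\theta_2|}.
\end{equation}
In particular $\sigma_k^2=\xi\sum_\gamma q_\gamma/|\gamma-\theta_k|$. Write $d_\gamma=|\gamma-\theta_2|$. Then $d_\gamma\ge\Delta_2$ for every pole, and
\begin{equation}\label{sigmalb}
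\sigma_2^2\ge\sum_\gamma\frac{\xi}{d_\gamma^2(d_\gamma+\xi)}.
\end{equation}

\begin{lemma}\label{basic}
The bound \eqref{deltabd} holds. For $k=1,2$ and $j\ge3$,
\[
\frac1{\sigma_1^2}+\frac1{\sigma_2^2}\le\frac{\xi^2}{2I},\qquad
\sum_\gamma|\gamma-\theta_k|^{-j}\le2\sigma_k^2\Delta_k^{2-j},\qquad
\xi^2\sigma_k^2\le CI(1+I).
\]
\end{lemma}

\begin{proof}
The concave function $y-h'$ lies below its tangents at $\theta_1$ and $\theta_2$. These cut out a triangle of area $\frac12\xi^2/(\sigma_1^{-2}+\sigma_2^{-2})$, which gives the first inequality. The second follows from \eqref{sigmalb}, because $(d_\gamma+\xi)/(\xi d_\gamma)\le2/\Delta_2$.

If $\Delta_2=\xi$, then $\sigma_2^2\Delta_2^2\ge2I$. Otherwise the copies of $a_*$ in \eqref{sigmalb} give $\sigma_2^2\Delta_2^2\ge k_*/2$. This proves \eqref{deltabd}.

Let $\bar\theta=(\theta_1+\theta_2)/2$. For $z\in[\theta_1,\theta_2]$ we have $|\gamma-z|\le2|\gamma-\bar\theta|$. Integrating \eqref{factor} gives
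\[
I\ge\frac{\xi^3}{12}\sum_\gamma\frac{q_\gamma}{|\gamma-\bar\theta|}.
\]
Since $|\gamma-\bar\theta|\le(1+\xi/\Delta_2)d_\gamma$, it follows that $\xi^2\sigma_2^2\le12I(1+\xi/\Delta_2)$. If $\Delta_2<\xi$, the term $\gamma=a_*$ alone gives $I\ge\xi/(36\Delta_2)$. The last inequality follows.
\end{proof}

Next we vary $y$. In this lemma primes on functions of $y$ denote derivatives in $y$.

\begin{lemma}\label{vary}
Let $\omega=\xi/\sqrt I$.
\begin{enumerate}
\item[\rm(a)] We have $I'=\xi$ and $I''=\sigma_1^{-2}+\sigma_2^{-2}$. The function $\omega$ is nonincreasing. For $y+t>p$,
\[
0\le I(y+t)-I-\xi t\le\omega^2t^2/4.
\]
\item[\rm(b)] The functions $R$ and $R/\log(2+\xi)$ increase to $\infty$, and $y-p\ge I/\xi$. If $\bar y\ge(p+y)/2$, then $I(\bar y)\ge I/4$, $R(\bar y)\ge R/4$ and $\omega(\bar y)\le2\omega$. If in addition $y$ is $A$-admissible, then $\bar y$ is $A/4$-admissible.
\item[\rm(c)] Where $I\ge1$, we have $0\le(\log(\xi\sigma_1\sigma_2))'\le C\delta\omega$. Also $\log\delta$ is locally Lipschitz there, with $|(\log\delta)'|\le C\omega$.
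\end{enumerate}
\end{lemma}

\begin{proof}
We have $\theta_2'=\sigma_2^{-2}$ and $\theta_1'=-\sigma_1^{-2}$, and $I'=\xi$ by \eqref{I}. By Lemma \ref{basic}, $(\log\omega)'=\xi'/\xi-\xi/(2I)\le0$. Since $(\sqrt I)'=\omega/2$, the function $\sqrt I$ is concave, while $I$ is convex. The tangent lines of these two functions give (a).

Both $I/\xi^2$ and $\xi^2/((1+\xi)\log(2+\xi))$ are nondecreasing in $y$. This gives the monotonicity in (b), and the limits hold because $\xi<\mu_*$. The bound $I\le\xi(y-p)$ is clear from \eqref{I}. For $\bar y\in[(p+y)/2,y]$, concavity of $\sqrt I$ gives $I(\bar y)\ge I/4$, while $\xi(\bar y)\le\xi$. For $\bar y\ge y$ use monotonicity. This proves (b).

For (c), Lemma \ref{basic} gives $0\le(\log\sigma_k)'=h'''(\theta_k)/(2\sigma_k^4)\le2\delta/\sigma_k$. The logarithmic derivatives of $\xi$, $a_*-\theta_2$ and $\theta_1+b_*$ are bounded in absolute value by $\delta(\sigma_1^{-1}+\sigma_2^{-1})$. Finally $\sigma_k^{-1}\le\omega$ and $\delta\le\sqrt2$.
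\end{proof}

We place the vertices of the wedges slightly inside the saddle points:
\begin{equation}\label{ck}
c_1=\theta_1+1/\sigma_1,\qquad c_2=\theta_2-1/\sigma_2.
\end{equation}
If $I\ge8$, then $1/\sigma_k\le\xi/4$ by Lemma \ref{basic}, so $\xi/2\le c_2-c_1\le\xi$.

\begin{lemma}\label{descent}
For $\theta\in D$ and $t\in\bR$,
\begin{equation}\label{tangent}
\Re h(\theta+|t|+\ii t)\le h(\theta)+h'(\theta)|t|,\qquad\Re h(\theta-|t|+\ii t)\ge h(\theta)-h'(\theta)|t|.
\end{equation}
If $I\ge8$, then
\begin{equation}\label{decay}
\begin{aligned}
\Re H(c_2+|t|+\ii t)&\le H(\theta_2)+\tfrac12-\tfrac14\sigma_2|t|,\\
\Re H(c_1-|t|+\ii t)&\ge H(\theta_1)-\tfrac12+\tfrac14\sigma_1|t|.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta=t(1+\ii)$ with $t\ge0$ in \eqref{taylor}. Then $\Re\zeta^2=0$, and
\[
\frac d{dt}\Re g_\pm(t(1+\ii))=-\frac{2t^2}{|1\pm t(1+\ii)|^2}\le0.
\]
With complex conjugation and symmetry, this proves \eqref{tangent}.

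Convexity of $h'$ gives $H'(\theta_2-r)\ge-\sigma_2^2r$, hence $H(c_2)\le H(\theta_2)+1/2$. Since $|\gamma-c_2|\le(1+\delta)d_\gamma$, formula \eqref{factor} gives
\[
-H'(c_2)\ge\frac1{\sigma_2}\cdot\frac{3\xi}4\cdot\frac{\sigma_2^2}{(1+\sqrt2)\xi}\ge\frac{\sigma_2}4.
\]
Now apply \eqref{tangent} at $\theta=c_2$.
\end{proof}

A saddle point can be so close to a pole that the Gaussian approximation fails. The next result holds even then.

\begin{proposition}\label{saddle}
If $I$ exceeds an absolute constant, then
\[
\rho(y)=\frac{e^{-I}}{2\pi\xi\sigma_1\sigma_2}\,e^{O(\delta^2)}.
\]
In particular $c\,\xi e^{-2I}\le\rho(y)\le C\xi e^{-I}$.
\end{proposition}

\begin{proof}
Let $W=W_+(-1)$, with points $\eta=-1+|t|+\ii t$. Put
\[
\Phi_1(\eta)=H(\theta_1)-H(\theta_1-\eta/\sigma_1),\qquad\Phi_2(\eta)=H(\theta_2+\eta/\sigma_2)-H(\theta_2).
\]
With the vertices \eqref{ck}, definition \eqref{rho} becomes
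\begin{equation}\label{Q}
Q:=2\pi\xi\sigma_1\sigma_2e^I\rho(y)=2\pi\int_W\int_W\frac{e^{\Phi_1(\eta_1)+\Phi_2(\eta_2)}}{1+\eta_1/(\xi\sigma_1)+\eta_2/(\xi\sigma_2)}\,\frac{d\eta_1\,d\eta_2}{(2\pi\ii)^2}.
\end{equation}
The denominator has real part at least $1/2$. Both $|e^{\Phi_k(\eta)}|$ and $|e^{\eta^2/2}|$ are at most $e^{1/2-|t|/4}$. It suffices to show that $Q=1+O(\delta^2)$ and $Q\ge c$. The last claim of the proposition then follows from Lemma \ref{basic}.

\emph{Expansion.} Apply \eqref{taylor} at $\theta_2$ with $\zeta=\eta/\sigma_2$. The arguments of $g_-$ make an angle at least $\pi/4$ with the positive axis. Those of $g_+$ have real part at least $-1/4$. Hence, for all these arguments $s$,
\begin{equation}\label{gbd}
|g_\pm(s)|\le|s|^3/2,\qquad|g_\pm(s)-s^3/3|\le|s|^4/2.
\end{equation}
By Lemma \ref{basic} there are real $\chi_k$ with $|\chi_k|\le\delta$ such that, on all of $W$,
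\[
|\Phi_k-\eta^2/2|\le\delta|\eta|^3,\qquad|\Phi_k-\eta^2/2-\chi_k\eta^3|\le\delta^2|\eta|^4.
\]
The inequality $|e^u-e^v(1+u-v)|\le|u-v|^2\max(|e^u|,|e^v|)$ now gives
\[
e^{\Phi_k}=e^{\eta^2/2}(1+\chi_k\eta^3)+O\big(\delta^2(1+|\eta|^6)e^{-|t|/4}\big).
\]
Expand the denominator in \eqref{Q} to first order, using $1/(\xi\sigma_k)\le\delta$. The integral of $e^{\eta^2/2}d\eta/(2\pi\ii)$ over $W$ is $(2\pi)^{-1/2}$, and its odd moments vanish. Hence $Q=1+O(\delta^2)$.

\emph{Lower bound.} Replacing the denominator in \eqref{Q} by $1$ costs $O(I^{-1/2})$. So it suffices to bound the real number $\int_We^{\Phi_2}d\eta/(2\pi\ii)$ from below. We compare it with a probability density.

Let $\e=(\xi\sigma_2)^{-1/2}\le(2I)^{-1/4}\le1/2$. Let $\cN$ be the finite multiset of those $\alpha\in\cA$ with $d_\alpha\le\e\xi$, and put $w_\alpha=1/(\sigma_2d_\alpha)\le\sqrt2$. By \eqref{sigmalb}, $V=\sum_{\cN}w_\alpha^2\le1+\e$. Define
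\[
X=\sqrt{1+2\e-V}\,X_0+\sum_{\alpha\in\cN}w_\alpha(E_\alpha-1),
\]
where $X_0$ is standard normal, the $E_\alpha$ are standard exponential, and all are independent. Then $X$ has mean $0$, variance at most $2$ and a log-concave density $f$. By Jensen's inequality and the Gaussian bound on entropy,
\[
\log f(0)\ge\bE\log f(X)\ge-\tfrac12\log(4\pi e).
\]
The logarithmic moment generating function of $X$ is $\Phi(\eta)=(1+2\e)\eta^2/2+\sum_{\cN}g_-(w_\alpha\eta)$. Laplace inversion gives
\[
f(0)=\int_We^{\Phi(\eta)}\frac{d\eta}{2\pi\ii}.
\]
Here we moved the line $\Re\eta=-1$ to $W$. This is allowed because, between the two contours and for $|\Im\eta|\ge2$, we have $\Re\eta^2\le1-2|\Im\eta|$ and the transforms of the exponential summands are bounded.

The argument for \eqref{tangent} applies to $\Phi$ at $-1$. We have $\Phi(-1)\le1$ and
\[
-\Phi'(-1)=1+2\e-V+\sum_{\cN}\frac{w_\alpha^2}{1+w_\alpha}\ge\frac14,
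\]
so $|e^{\Phi}|\le e^{1-|t|/4}$ on $W$. The poles outside $\cN$ have $d_\gamma>\e\xi$, so by \eqref{sigmalb} their sum of $d_\gamma^{-3}$ is at most $2\sigma_2^2/(\e\xi)$. With \eqref{gbd} this gives $|\Phi_2-\Phi|\le\e(|\eta|^2+|\eta|^3)$ on $W$. Therefore $\int_We^{\Phi_2}d\eta/(2\pi\ii)=f(0)+O(\e)\ge c$ when $I$ is large.
\end{proof}

\section{Proofs for the model with arbitrary parameters}

We assume $m,n\ge9$ until the end of the proof of Theorem \ref{main1}, where this restriction is removed. Adding a constant to every $a_i$ and subtracting it from every $b_j$ leaves $Z$ unchanged and translates $h$. We use this freedom without comment.

\subsection{The Laplace transform}\label{sec:laplace}

The following is the only result on the polymer that we use. The parameters called $\alpha_i$ and $a_j$ in \cite{BCD} are our $a_i$ and $-b_j$.

\begin{theorem}[{\cite[Theorem 2.12]{BCD}}]\label{BCD}
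Let $c_1<c_2$ lie in $D$, let $0<\e<\frac14\min(1,c_2-c_1)$ and let $u>0$. For $v\in W_-(c_1)$, obtain the contour $D_v$ from $W_+(c_2)$ by replacing the part with $|\Im z-\Im v|\le\e$ by the polygonal path through $v+2\e-\ii\e$ and $v+2\e+\ii\e$. Then
\begin{equation}\label{fred}
\bE e^{-uZ}=1+\sum_{k\ge1}\frac1{k!}\int_{W_-(c_1)^k}\det[K_u(v_i,v_l)]_{i,l=1}^k\prod_{i=1}^k\frac{dv_i}{2\pi\ii},
\end{equation}
where
\[
K_u(v,v')=\int_{D_v}\frac{\pi}{\sin\pi(v-z)}\,\frac{u^{z-v}e^{h(z)-h(v)}}{z-v'}\,\frac{dz}{2\pi\ii}.
\]
\end{theorem}

Moving $D_v$ to $W_+(c_2)$ produces residues at $z=v+j$. For general parameters they need not be small on the left wedge, so we give each residue its own vertical contour.

Translate so that $c_2=-c_1=\kappa$, and put $\kappa_0=\min(1,2\kappa)$. For integers $j\ge1$ let $t_j=\max(0,j/2-\kappa)$ and
\begin{equation}\label{Fj}
F_j(v)=e^{h(v+j)-h(v)}=\prod_{k=0}^{j-1}\ \prod_{i=1}^m\frac1{a_i-v-j+k}\ \prod_{l=1}^n\frac1{b_l+v+k}.
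\end{equation}
For $\lambda\in\bC$, let $\fm_\lambda$ be the complex measure on pairs $(v,z)$ that is the sum of
\begin{align}
&\frac{\pi\,e^{\lambda(z-v)+h(z)-h(v)}}{\sin\pi(v-z)}\,\frac{dv\,dz}{(2\pi\ii)^2}&&\text{on }W_-(-\kappa)\times W_+(\kappa),\label{m0}\\
&(-1)^je^{\lambda j}F_j(v)\,\frac{dv}{2\pi\ii}&&\text{on }\{v=-j/2+\ii t,\ |t|\ge t_j,\ z=v+j\},\quad j\ge1.\label{mj}
\end{align}
On its support, $\Re z\ge\kappa_0/2$ and $\Re v\le-\kappa_0/2$.

The total variation of $\fm_\lambda$ is bounded locally uniformly in $\lambda$. For \eqref{mj}, use $|F_j(v)|\le|\Im v|^{-(m+n)j}$, and note that $F_j$ has no pole on its contour when $t_j=0$. For \eqref{m0}, use Stirling's formula and the following observation. If $z=\kappa+|t|+\ii t$ and $v=-\kappa-|t'|+\ii t'$, then
\begin{equation}\label{transv}
|z-v-j|^2\ge2(|t|-j/2+\kappa)^2+2(|t'|-j/2+\kappa)^2.
\end{equation}
Hence the integral of $|z-v-j|^{-1}dt\,dt'$ over the set $|z-v-j|\le1/2$ is at most $C$.

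Define
\[
\cK_\lambda(r,r')=\int e^{-rz+r'v}\,\fm_\lambda(dv,dz),\qquad
\cL(\lambda)=1+\sum_{k\ge1}\frac1{k!}\int_{\bR_+^k}\det[\cK_\lambda(r_i,r_l)]_{i,l=1}^k\,dr.
\]
By Hadamard's inequality, if $|\cK_\lambda(r,r')|\le\e\kappa_0e^{-\kappa_0(r+r')/2}$, then the $k$th term is at most $k^{k/2}\e^k/k!$ in modulus. In particular $\cL$ is entire.

\begin{lemma}\label{newdet}
For real $\lambda$, $\cL(\lambda)=\bE\exp(-e^\lambda Z)$. Hence $\cL$ does not depend on $c_1,c_2$.
\end{lemma}

\begin{proof}
Let $u=e^\lambda$. For all but countably many $v\in W_-(-\kappa)$, the residue theorem writes $K_u(v,v')$ as the corresponding integral over $W_+(\kappa)$ plus
\[
\sum_{j\ge1:\ |\Im v|>j/2-\kappa}\frac{(-u)^jF_j(v)}{v+j-v'}.
\]
By linearity in each row, the $k$th term of \eqref{fred} equals
\begin{equation}\label{cauchy}
\frac1{k!}\int\det\Big[\frac1{z_i-v_l}\Big]_{i,l=1}^k\ \prod_{i=1}^k\widetilde\fm_\lambda(dv_i,dz_i).
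\end{equation}
Here $\widetilde\fm_\lambda$ is defined like $\fm_\lambda$, except that in \eqref{mj} we take $v=-\kappa-|t|+\ii t$ with $|t|\ge t_j$. It has finite total variation, for the same reasons as $\fm_\lambda$.

We claim that $\widetilde\fm_\lambda$ can be replaced by $\fm_\lambda$. Expand the product by choosing one component of the measure for each $i$, and freeze the variables of type \eqref{m0}. Move all remaining variables simultaneously, one of type $j$ along the curves
\[
v=-(1-s)(\kappa+|t|)-sj/2+\ii t,\qquad|t|\ge t_j,\qquad0\le s\le1.
\]
If $t_j>0$, the endpoints stay fixed and the curves avoid the real axis. If $t_j=0$, then at $t=0$ both $v$ and $v+j$ lie in $[-\kappa,\kappa]$. So no pole of $F_j$ is met.

Extend the curves to all $t\in\bR$, and compare the real parts of a $z$-curve and a $v$-curve at equal height. Their difference is affine in $s$ and is at least $\kappa_0$ at $s=0$ and at $s=1$. All curves are $1$-Lipschitz graphs over the imaginary axis, so $|z_i-v_l|\ge\kappa_0/\sqrt2$ throughout. The integrand is therefore a holomorphic form of top degree in the moving variables, and it decays at least like $|t|^{-2}$ in each of them. Stokes' theorem proves the claim.

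On the support of $\fm_\lambda$ we may insert $(z_i-v_l)^{-1}=\int_0^\infty e^{-r_l(z_i-v_l)}dr_l$. Fubini's theorem turns \eqref{cauchy} into the $k$th term of $\cL(\lambda)$.
\end{proof}

The integrals \eqref{mj} do not converge absolutely with a bound that is uniform in the parameters. The next lemma uses their oscillation.

\begin{lemma}\label{osc}
Let $E(t)=\prod_{k=1}^N(d_k-\ii t)^{-1}$ with $N\ge2$ and real $d_k$. Let $\tau\ge0$, assume that $s_k=(d_k^2+\tau^2)^{-1}$ is finite for each $k$, and put $S=\sum_k s_k$. Then for all real $r$,
\[
\Big|\int_{|t|\ge\tau}E(t)e^{\ii rt}\,dt\Big|\le C|E(\tau)|S^{-1/2}.
\]
\end{lemma}

\begin{proof}
Suppose first that all $s_k\le\frac34S$. Then $\sum_{k<l}s_ks_l\ge S^2/8$. For $|t|\ge\tau$,
\[
|E(\tau)/E(t)|^2=\prod_k\big(1+s_k(t^2-\tau^2)\big)\ge1+S^2(|t|-\tau)^4/8,
\]
and the bound follows by integration.

Otherwise, say $s_1>\frac34S$. Then $\sum_{k\ge2}\tau^2s_k\le1/3$, so $d_k\ne0$ for $k\ge2$. The function $E_1(t)=\prod_{k\ge2}(d_k-\ii t)^{-1}$ satisfies
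\[
|E_1(\tau)/E_1(0)|^2=\prod_{k\ge2}(1-\tau^2s_k)\ge2/3.
\]
Moreover $E_1/E_1(0)$ is the characteristic function of a linear combination of independent exponential variables. For all real $r$ and all $\tau'>\tau$,
\[
\int_{\tau\le|t|\le\tau'}\frac{e^{\ii rt}\,dt}{d_1-\ii t}=2\int_\tau^{\tau'}\frac{d_1\cos rt}{d_1^2+t^2}\,dt-2\int_\tau^{\tau'}\frac{\sin rt}t\cdot\frac{t^2}{d_1^2+t^2}\,dt=O(1),
\]
where the second mean value theorem bounds the last integral. By Fubini's theorem the integral in the lemma is at most $C|E_1(0)|\le C|E(\tau)|s_1^{-1/2}\le C|E(\tau)|S^{-1/2}$.
\end{proof}

The jump of the Laplace transform across the negative axis, at the point $-e^{-y}$, is measured by
\[
\nu(y)=\frac{\cL(-y-\ii\pi)-\cL(-y+\ii\pi)}{2\pi\ii}.
\]

\begin{proposition}\label{jump}
There is an absolute constant $A_1$ such that for every $A_1$-admissible $y$,
\[
\sup_{|\varphi|\le\pi}|\cL(-y+\ii\varphi)-1|\le Ce^{-R/2},\qquad\nu(y)=\rho(y)\big(1+O(e^{-R/2})\big).
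\]
\end{proposition}

\begin{proof}
Use the vertices \eqref{ck}, translated so that $c_2=-c_1=\kappa$. Then $\xi/2\le2\kappa\le\xi$, all $a_i$ and $b_l$ exceed $\kappa$, and $\xi\le2(1+\xi)\kappa_0$. Since $\sigma_k\ge4/\xi$, Lemma \ref{descent} gives
\begin{equation}\label{decay2}
|e^{H(z)-H(v)}|\le e^{1-I}e^{-(|t|+|t'|)/\xi}\qquad\text{for }z=\kappa+|t|+\ii t,\quad v=-\kappa-|t'|+\ii t'.
\end{equation}
Let $\lambda=-y+\ii\varphi$ with $|\varphi|\le\pi$. We first show that
\begin{equation}\label{Kbd}
|\cK_\lambda(r,r')|\le\e\kappa_0e^{-\kappa_0(r+r')/2},\qquad\e=C(1+\xi)^4e^{-R}.
\end{equation}

\emph{The wedge part.} For $s=z-v$ we have $|e^{\ii\varphi s}/\sin\pi s|\le C(1+\operatorname{dist}(s,\bZ)^{-1})$. For $j\ge1$, the region $|s-j|\le1/2$ has $|t|+|t'|\ge j/2-\xi$. By \eqref{transv} and \eqref{decay2}, it contributes at most $Ce^{-I}e^{-j/(2\xi)}$ to the total variation of \eqref{m0}. Outside these regions $\operatorname{dist}(s,\bZ)^{-1}\le2+2/\xi$. The total variation of \eqref{m0} is thus at most $C\xi(1+\xi)e^{-I}$, which suffices for \eqref{Kbd}.

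\emph{The residues.} Let $S_0=\sum_i(1+a_i)^{-2}+\sum_l(1+b_l)^{-2}$. We claim that $S_0\ge c(1+\xi)^{-3}$. This is clear if some parameter is at most $2+2\xi$. Otherwise $h'''\le CS_0$ on $[\theta_1,\theta_2]\subset[-\xi,\xi]$. The error bound for the trapezoid rule then gives $1\le I\le C\xi^3S_0$, proving the claim.

By \eqref{Fj}, $F_j(-j/2+\ii t)$ is, up to sign, a product of the kind in Lemma \ref{osc}. The $d_k$ include all $a_i-j/2$ and $j/2-b_l$. With $\tau=t_j$ we therefore have $S\ge S_0/j^2$. So the $j$th residue contributes to $|\cK_\lambda(r,r')|$ at most
\[
Cj(1+\xi)^{3/2}M_j\,e^{-j(r+r')/2},\qquad M_j=\big|e^{H(j/2+\ii t_j)-H(-j/2+\ii t_j)}\big|.
\]

Suppose $j<2\kappa$, which forces $\xi>1$ and $\kappa_0=1$. The average of the convex function $H'$ over $[-j/2,j/2]$ is at most its average over $[-\kappa,\kappa]$, and the latter is at most $(1-I)/\xi\le1-R$. Hence $M_j\le e^{-j(R-1)}$, and these $j$ contribute at most $Ce^{-R}$ to $\sum jM_j$.

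If $j\ge2\kappa$, the points $\pm j/2+\ii t_j$ lie on the two wedges. Then \eqref{decay2} gives $M_j\le Ce^{-I}e^{-j/\xi}$, and these $j$ contribute at most $C\xi^2e^{-I}$ to $\sum jM_j$. This completes the proof of \eqref{Kbd}.

For $A_1\ge10$, admissibility gives $(1+\xi)\e\le Ce^{-R/2}$. The first assertion now follows from Hadamard's inequality.

\emph{The jump.} The measures \eqref{mj} are the same at $\lambda=-y\pm\ii\pi$. In \eqref{m0} the sine cancels when we take the difference:
\[
\frac{(\cK_{-y-\ii\pi}-\cK_{-y+\ii\pi})(r,r')}{2\pi\ii}=\int_{W_-(-\kappa)}\int_{W_+(\kappa)}e^{H(z)-H(v)-rz+r'v}\,\frac{dz\,dv}{(2\pi\ii)^2}.
\]
The integral of this kernel over the diagonal is $\rho(y)$, and this is the $k=1$ term of $\nu(y)$. By \eqref{decay}, the kernel is at most $Ce^{-I}(\sigma_1\sigma_2)^{-1}e^{-\kappa_0(r+r')/2}$ in modulus. For $k\ge2$, write the difference of the two $k\times k$ determinants as a sum of $k$ determinants by changing one row at a time. Hadamard's inequality and Proposition \ref{saddle} give
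\[
|\nu(y)-\rho(y)|\le\frac{Ce^{-I}}{\kappa_0\sigma_1\sigma_2}\sum_{k\ge2}\frac{k^{1+k/2}}{k!}\e^{k-1}\le C(1+\xi)\e\,\rho(y).\qedhere
\]
\end{proof}

\subsection{Inversion}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $A_0\ge4A_1$ large. In this proof $I$ and $R$ denote the values at $x$. Put
\[
y_1=(p+x)/2,\qquad\ell=\lfloor e^{R/4}\rfloor,\qquad\eta=\ell^{-1/4}.
\]
By Lemma \ref{vary}(b), $x-y_1\ge R/2$, and every $y\ge y_1$ is $A_1$-admissible with $R(y)\ge R/4$. Proposition \ref{saddle} shows that $\rho>0$ on $[y_1,\infty)$. Since $\xi$ is the derivative of the rate function, it also gives
\begin{equation}\label{Tbd}
\int_y^\infty\rho\le Ce^{-I(y)}\quad(y\ge y_1),\qquad T(x)\ge e^{-1}\int_x^\infty\rho\ge ce^{-2I}.
\end{equation}
Admissibility gives $I\le Re^{R/A_0}$. Hence $\ell^{1/8}\ge I^2$ for large $A_0$, and by \eqref{Tbd},
\begin{equation}\label{negl}
\text{an error of size $O(e^{-c\ell^{1/8}})$ is $O(e^{-I}T(x))$.}
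\end{equation}

Let $L(\zeta)=\cL(\log\zeta)$ on $\bC\setminus(-\infty,0]$. For $\Re\zeta>0$ this equals $\bE e^{-\zeta Z}$. For $u>0$,
\begin{equation}\label{PW}
\bP\{G_\ell<uZ\}=\oint\Big(\frac u{u-\zeta}\Big)^\ell\,\frac{L(\zeta)-1}\zeta\,\frac{d\zeta}{2\pi\ii},
\end{equation}
where the contour is a small circle around $u$. To check this, insert $(1-e^{-\zeta Z})/\zeta=\int_0^Ze^{-\zeta s}ds$. The residue at $u$ becomes $\bE\int_0^Zu^\ell s^{\ell-1}e^{-us}ds/(\ell-1)!$.

Take $u=\ell e^{-x'}$ with $x'=x\pm\eta$. Then $ue^{y_1}\le e^{1-R/4}\le1/4$. Expand the contour in \eqref{PW} to the boundary of the disc $|\zeta|<e^{-y_1}$ slit along the negative axis. By Proposition \ref{jump}, the outer circle contributes $O(3^{-\ell})$, and a circle shrinking to the origin contributes nothing. The two sides of the slit give the jump $\nu$. With $\Theta=\log(G_\ell/\ell)$, we obtain
\begin{equation}\label{smoothed}
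\bP\{\log Z-\Theta>x'\}=\int_{y_1}^\infty\nu(y)\Big(1+\frac{e^{x'-y}}\ell\Big)^{-\ell}dy+O(3^{-\ell}).
\end{equation}

In this integral $\nu=\rho\,(1+O(e^{-R/8}))$. Put $s=e^{x-y}$. If $s\le\ell^{1/8}$, then
\[
(1+se^{\pm\eta}/\ell)^{-\ell}=e^{-s}\big(1+O(\ell^{-1/8})\big).
\]
If $s>\ell^{1/8}$, then both $(1+se^{\pm\eta}/\ell)^{-\ell}$ and $e^{-s}$ are at most $e^{-c\ell^{1/8}}$. By \eqref{Tbd} and \eqref{negl}, the right side of \eqref{smoothed} equals $T(x)(1+O(e^{-R/32}))$ for both choices of $x'$.

Chernoff's bound gives $\bP\{|\Theta|\ge\eta\}\le2e^{-c\sqrt\ell}$. Up to this error, $\bP\{\log Z\ge x\}$ lies between the probabilities \eqref{smoothed} at $x'=x+\eta$ and $x'=x-\eta$. Another use of \eqref{negl} proves \eqref{eq:main1} for $m,n\ge9$.

To remove this restriction, add a row with parameter $b_{n+1}=B\to\infty$, and mark the new quantities with a superscript $B$. The new weights satisfy $BY_{i,n+1}\to1$ in probability, so $BZ^B\to Z$ in distribution. The law of $Z$ is continuous. Also $h^B(z)+\log\Gamma(B)+z\log B\to h(z)$ locally uniformly. After a shift of $x$ by $\log B$, the quantities $p$, $I$ and $\xi$ therefore converge. So does $\rho(y)$ for $y>p$, by \eqref{tangent} and dominated convergence. So does $T(x)$, by the upper bound in Proposition \ref{saddle} and \eqref{Tbd}.

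Hence \eqref{eq:main1} passes from $n+1$ rows to $n$ rows at every $x$ that satisfies \eqref{adm} strictly. Repeat this for rows and columns, and increase $A_0$ by $1$.
\end{proof}

\subsection{Evaluation of the main term}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $x=y+\log\Lambda$, where $\Lambda=1+\xi$ for \eqref{eq:main2} and $\Lambda=1$ for \eqref{eq:main3}. By Lemma \ref{vary}(b) and Theorem \ref{main1}, we may replace the probability by $T(x)$.

Put $P=e^{-I}/(2\pi\xi\sigma_1\sigma_2)$. For $y+t\ge(p+y)/2$, define $q(t)>0$ by $\rho(y+t)=Pe^{-\xi t}q(t)$. Lemma \ref{vary} gives $\delta(y+t)\le\delta e^{C\omega|t|}$. Together with Proposition \ref{saddle}, it then gives
\begin{equation}\label{qbd}
q(t)\le Ce^{C\omega|t|},\qquad|\log q(t)|\le C(\delta^2+\omega^2t^2)e^{C\omega|t|}.
\end{equation}
Since $|q-1|\le|\log q|\max(1,q)$, the second bound also holds for $|q(t)-1|$, with a larger $C$. In \eqref{T} write the integration variable as $y+t$ and substitute $s=\Lambda e^{-t}$. This yields
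\begin{equation}\label{Texp}
T(x)=P\,\Gamma(\xi)\Lambda^{-\xi}\,\bE[q(\tau);\ \tau\ge t_1],\qquad\tau=\log\frac\Lambda{G_\xi},\quad t_1=\frac{p+x}2-y.
\end{equation}

Let $\tau_0=\log((1+\xi)/G_\xi)$ and $\varsigma=\sqrt{1+\xi}/\xi$. For $|u|\le1/(2\varsigma)\le\xi/2$,
\[
\log\bE e^{u\tau_0}=\log\frac{(1+\xi)^u\Gamma(\xi-u)}{\Gamma(\xi)}\le|u|\,|\log(1+\xi)-\Psi_0(\xi)|+\tfrac12u^2\Psi_1(\xi/2)\le C.
\]
The last step uses $|\log(1+\xi)-\Psi_0(\xi)|\le2/\xi$ and $\Psi_1(\xi/2)\le C\varsigma^2$. Thus $\bE e^{|\tau_0|/(2\varsigma)}\le C$.

For both values of $\Lambda$, admissibility and $y-p\ge I/\xi$ show that $\{\tau\ge t_1\}$ contains the event $\{\tau_0\ge-I/(4\xi)\}$. This event contains $\{\tau_0\ge-R\varsigma/4\}$, so $\bP\{\tau<t_1\}\le Ce^{-R/8}$.

Suppose $\Lambda=1+\xi$, so that $\tau=\tau_0$. Since $\omega\varsigma=R^{-1/2}$ is small, \eqref{qbd} shows that the expectation in \eqref{Texp} is $1+O(\delta^2+1/R)$. It is also at least $c$, because $\tau\ge t_1$ and $q(\tau)\ge c$ on an event $\{|\tau_0|\le C\varsigma\}$ of probability at least $1/2$. So the expectation equals $e^{O(\delta^2+1/R)}$, which proves \eqref{eq:main2}.

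If $\Lambda=1$ and $\xi\le M$, then $|\tau-\tau_0|=\log(1+\xi)\le C_M\varsigma$. The same argument gives \eqref{eq:main3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twosided}]
Let $A_M=A_0(1+M)\log(2+M)$. Where $I\ge A_M$, apply \eqref{eq:main3}. Here $\Gamma(\xi)\asymp_M1/\xi$, and Lemma \ref{basic} gives $2I\le\xi^2\sigma_1\sigma_2\le CI(1+I)$. Where $I<A_M$, the probability lies between $1$ and its value at the point with $I=A_M$. Both sides of the estimate are then $\asymp_M1$.
\end{proof}

\section{Proofs for the i.i.d.\ model}

Corollary \ref{iid} is \eqref{eq:main3} combined with \eqref{deltabd}, since $k_*=\min(m,n)$. In the rest of this section constants may depend on the fixed parameters.

\begin{proof}[Proof of Corollary \ref{regimes}]
(a) The function $h/N$ converges locally uniformly to the function $h$ formed with $(s,t)$. So $\xi$, $I/N$ and $\sigma_k^2/N$ have positive limits, and the first assertions follow from \eqref{eq:iid}.

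For $Z^\circ$, consider
\[
f_N(u)=e^{\xi u}\,\frac{\bP\{\log Z^\circ\ge x+u\}}{\bP\{\log Z\ge x\}},\qquad u\in\bR.
\]
These functions are uniformly bounded. Indeed, $\bP\{\log Z^\circ\ge x+u\}\le C\,\bP\{\log Z\ge x+u\}$, because $Y_{1,1}$ is independent of $Z^\circ$. Fix a small $\e>0$. For $u\ge-\e N$, use Corollary \ref{twosided} together with $I(x+u)\ge I+\xi u$ and $(\xi^2\sigma_1\sigma_2)(x+u)\ge cN$. For $u<-\e N$, use the bound $Ce^{-I(x+u)}$ and $I(x+u)\ge I+\xi u+cN$. The last inequality holds by convexity, since $I''\asymp1/N$ on $[x-\e N,x]$.

Independence and \eqref{eq:iid} give, for each fixed $u$,
\[
\bE\big[f_N(u-\log Y_{1,1})\,Y_{1,1}^\xi\big]=e^{\xi u}\,\frac{\bP\{\log Z\ge x+u\}}{\bP\{\log Z\ge x\}}\longrightarrow1.
\]
Let $\bar\xi=\lim\xi<\mu$. Each $e^{-\xi u}f_N(u)$ is monotone. By Helly's theorem, every subsequence has a further subsequence along which $f_N\to f$ almost everywhere. The bounded function $f$ satisfies $f*k=1$, where $k(v)\,dv=e^{\bar\xi v}\,\bP\{\log Y_{1,1}\in dv\}$. The Fourier transform of $k$ is $\Gamma(\mu-\bar\xi-\ii\,\cdot\,)/\Gamma(\mu)$, which has no zeros. Wiener's Tauberian theorem gives $f=\Gamma(\mu)/\Gamma(\mu-\bar\xi)$ almost everywhere. By monotonicity, $f_N(0)$ converges to this constant.

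(b) Let $\varsigma=(h'''(\theta_0)/2)^{1/3}\asymp N^{1/3}$. Near $\zeta=0$ we can write $h'(\theta_0+\zeta)-p=\varsigma^3g(\zeta)^2$, where $g(\zeta)=\zeta+O(\zeta^2)$ is analytic uniformly in $N$. With $\eta=\sqrt u/\varsigma\to0$,
\[
\xi=g^{-1}(\eta)-g^{-1}(-\eta)=2\eta(1+O(\eta^2)),\qquad\sigma_k^2\sim2\varsigma^3\eta.
\]
Integrating $I'=\xi$ gives the formula for $I$. Also $\Gamma(\xi)\sim1/\xi$ and $\xi^2\sigma_1\sigma_2\sim8u^{3/2}$. Substitute these into \eqref{eq:iid}.

(c) Write $\bE Z^\xi=\int\xi e^{\xi y}\,\bP\{\log Z\ge y\}\,dy$. The concave function $\xi y-I(y)$ attains its maximum $h(\theta_2)-h(\theta_1)$ at $y=x$. Its second derivative there is $-(\sigma_1^{-2}+\sigma_2^{-2})\asymp-1/N$. By Corollary \ref{twosided} and concavity, the region $|y-x|>\e N$ contributes an exponentially small fraction. In the remaining region insert \eqref{eq:iid} and apply Laplace's method. The result is
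\[
\frac{\Gamma(\xi)}{2\pi\sigma_1\sigma_2}\Big(\frac{2\pi}{\sigma_1^{-2}+\sigma_2^{-2}}\Big)^{1/2}e^{h(\theta_2)-h(\theta_1)}(1+o(1)),
\]
as claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opt}]
Take $m=n=1$, $a_1=\mu$, $b_1=0$, and let $\mu\to\infty$. Put $d=\sqrt\mu$ and choose $y$ so that $\theta_1=d$. Then $\theta_2=\mu-d$, $\xi=\mu-2d$, $\sigma_k^2\asymp1/d$, and
\begin{align*}
y&=-\Psi_0(d)-\Psi_0(\mu-d)=-\log(d(\mu-d))+O(1/d),\\
I&=\xi y-2\log\Gamma(d)+2\log\Gamma(\mu-d)\sim\tfrac12\mu\log\mu.
\end{align*}
So $y$ is eventually $A$-admissible for every $A<1/2$.

Let $x=y+\log(1+\xi)$. Then $e^{-x}=d+O(1)$, and the left side of \eqref{eq:main2} is
\[
\bP\{G_\mu\le e^{-x}\}\sim\frac{\exp(-\mu x-e^{-x})}{\Gamma(\mu+1)}.
\]
The explicit part of the right side has logarithm $-\xi-I+O(\log\mu)$. By Stirling's formula, the logarithm of the ratio of this explicit part to the left side is
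\[
-d+\mu\log\frac{\mu(\mu-2d)}{(\mu-d)^2}+O(\log\mu)=-\sqrt\mu+O(\log\mu).
\]
This is unbounded, whereas $\delta^2+1/R$ stays bounded.
\end{proof}

\end{document}
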